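\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}_{\rho}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\csupp}{\mathrm{csupp}}
\newcommand{\hd}{\mathfrak{hd}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[Derivatives and the removal process]{Sequences of Steinberg derivatives and the removal process: a short proof of Chan's theorem}
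\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field and let $\pi$ be an irreducible representation of $\mathrm{GL}_n(F)$. K.~Y.~Chan proved that the removal process on the highest derivative multisegment of $\pi$ decides when an ascending sequence of Steinberg derivatives of $\pi$ is non-zero, and when two such sequences give isomorphic representations. We give a short proof. It rests on one formula, which describes a derivative in the coordinates given by the maximal derivative at a right point. Chan's theorems on the highest derivative and on double derivatives are then obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $G_n=\mathrm{GL}_n(F)$. In \cite{Ch25}, Chan constructs simple quotients of the Bernstein-Zelevinsky derivatives of an irreducible representation of $G_n$ by composing derivatives with respect to generalized Steinberg representations. His main theorem reduces the study of these compositions to an algorithm on multisegments. It is the starting point of \cite{ChII, ChIII} and is applied to branching laws in \cite{Ch22}. The purpose of this article is to derive that theorem directly from the geometric lemma and the Langlands classification.

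\subsection{Derivatives}

Let $\nu=|\det|_F$ and fix an irreducible cuspidal representation $\rho$. We identify $\nu^j\rho$ with the integer $j$, and write $\Irr$ for the set of irreducible representations of all $G_n$ ($n\geq 0$) whose cuspidal support consists of such integers. A {\it segment} is a set of integers $[a,b]=\{a,\ldots,b\}$ with $a\leq b$; it {\it starts} at $a$ and {\it ends} at $b$. A {\it multisegment} is a finite multiset of segments. We write
\[ [a,b]<[a',b'] \quad\text{if}\quad a<a'\leq b+1\leq b', \]
and call two segments {\it linked} if one is $<$ the other. Let $\St[a,b]$ be the irreducible quotient of $\nu^a\rho\times\cdots\times\nu^b\rho$, where $\times$ is normalized parabolic induction.

For a representation $\pi$ of $G_n$, let $\pi_{N_i}$ be its normalized Jacquet module for the standard parabolic subgroup with Levi factor $G_{n-i}\times G_i$. Given $\pi\in\Irr$ and a segment $\Delta$, at most one irreducible $\tau$ satisfies $\tau\boxtimes\St(\Delta)\into\pi_{N_i}$. The {\it derivative} $D_\Delta(\pi)$ is this $\tau$, or $0$ if there is none. A sequence of segments $\Delta_1,\ldots,\Delta_k$ is {\it ascending} if $\Delta_j\not<\Delta_i$ whenever $i<j$. For a multisegment $\fn$ listed in this way, put
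\[ D_{\fn}(\pi)=D_{\Delta_k}\circ\cdots\circ D_{\Delta_1}(\pi). \]
Finally, $\pi^-$ denotes the highest Bernstein-Zelevinsky derivative of $\pi$.

\subsection{Highest derivative multisegments and the removal process}\label{ss removal}

Fix $a\in\mathbb Z$. Order the multisegments whose segments all start at $a$ as follows: $\fp\leq\fp'$ if, for every $i\leq|\fp|$, the $i$-th longest segment of $\fp'$ exists and contains the $i$-th longest segment of $\fp$. There is a largest such $\fp$ with $D_{\fp}(\pi)\neq0$. The sum over $a$ of these largest elements is the {\it highest derivative multisegment} $\hd(\pi)$.

\begin{definition}\label{def removal}
A segment $\Delta=[a,b]$ is {\it admissible} to a multisegment $\fh$ if $\fh$ contains some $[a,e]$ with $e\geq b$. In that case let $[a_1,b_1]$ be the shortest such segment. For $i\geq2$ let $[a_i,b_i]$ be the lexicographically smallest segment of $\fh$ with
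\[ a_{i-1}<a_i\leq b\leq b_i<b_{i-1}, \]
for as long as one exists. This gives the {\it removal sequence} $[a_1,b_1],\ldots,[a_r,b_r]$. Put $a_{r+1}=b+1$. The multisegment $\fr(\Delta,\fh)$ is obtained from $\fh$ by replacing each $[a_i,b_i]$ with $[a_{i+1},b_i]$, which is discarded if it is empty.
\end{definition}

A multisegment $\fn$, listed in an ascending order $\Delta_1,\ldots,\Delta_k$, is {\it admissible} to $\fh$ if the removals of $\Delta_1,\ldots,\Delta_k$ can be performed one after another. The result is denoted by $\fr(\fn,\fh)$, and we put $\fr(\fn,\pi)=\fr(\fn,\hd(\pi))$.

\begin{remark}
The requirement that every $[a_i,b_i]$ contain $b$ is not printed in \cite[Definition 8.2]{Ch25}. The inequality $b\leq b_i$ is supplied in \cite{ChIII}, which also points out that the process is given by the recursion of \cite[Lemma 8.7]{Ch25}: delete the first point of $[a_1,b_1]$ and continue with $[a+1,b]$. Definition \ref{def removal} satisfies this recursion. Indeed, for $a<b$ the removal sequence of $[a+1,b]$ after the deletion is the old one with its first term shortened, or omitted if $a_2=a+1$.
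\end{remark}

\subsection{Main results}

\begin{theorem}[{\cite[Theorem 1.5]{Ch25}}]\label{thm main}
{\rm(=Proposition \ref{prop comparison}(1)+Theorem \ref{thm isomorphic})}
Let $\pi\in\Irr$ and let $\fn,\fn_1,\fn_2$ be multisegments.
\begin{enumerate}
\item $D_{\fn}(\pi)\neq0$ if and only if $\fn$ is admissible to $\hd(\pi)$.
\item If $D_{\fn_1}(\pi)$ and $D_{\fn_2}(\pi)$ are non-zero, then
\[ D_{\fn_1}(\pi)\cong D_{\fn_2}(\pi)\quad\Longleftrightarrow\quad\fr(\fn_1,\pi)=\fr(\fn_2,\pi). \]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Ch25}}]\label{thm double}
Let $\pi\in\Irr$. If $D_{\fn}(\pi)\neq0$, then $D_{\fr(\fn,\pi)}\circ D_{\fn}(\pi)\cong\pi^-$. In particular, $D_{\hd(\pi)}(\pi)\cong\pi^-$.
\end{theorem}

We also prove everything that is implicit in these statements: $D_\Delta$ and $\hd(\pi)$ are well defined, and $D_{\fn}(\pi)$, admissibility to $\hd(\pi)$ and $\fr(\fn,\pi)$ do not depend on the ascending order.

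Here is the idea. Fix an integer $c$ and take from an irreducible representation $\kappa$ as many derivatives by segments ending at $c$ as possible. Let $\fq_c(\kappa)$ be the multisegment taken and $E_c(\kappa)$ the representation that remains. The pair $(E_c(\kappa),\fq_c(\kappa))$ determines $\kappa$. We show that for $b\leq c$ the derivative $D_{[a,b]}$ acts on such pairs by
\begin{equation}\label{eq intro}
(\omega,\ \fq)\longmapsto\big(D_{[\phi,b]}(\omega),\ \fq-[a,c]+[\phi,c]\big)
\end{equation}
for an explicit integer $\phi$. The same $\phi$ marks the point at which the removal sequence passes from segments that reach $c$ to segments that do not. Thus the second component of (\ref{eq intro}) gives Theorem \ref{thm main}(1). The first component gives both implications of Theorem \ref{thm main}(2) by one induction on $c$.

\subsection{Remarks}

The proof in \cite{Ch25} is the only one we know of; the later works \cite{ChII, ChIII, CP25} quote its results. It first establishes the highest derivative theorem, then the double derivative theorem, then the `if' part of Theorem \ref{thm main}(2), and from that the `only if' part. It uses the irreducibility of socles of products with generic and ladder representations \cite{LM16}, the genericity of submodules of standard modules, and the Zelevinsky parameters of submodules of Bernstein-Zelevinsky derivatives. None of these three inputs is needed here. Our proof of Theorem \ref{thm main} involves neither Bernstein-Zelevinsky derivatives nor the Zelevinsky classification, and Theorem \ref{thm double} comes after it.

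As far as we know, the first component of (\ref{eq intro}) and its use are new. Several other ingredients are not, and we reprove them in the form required.
\begin{itemize}
\item Proposition \ref{prop coordinates} is known. The cuspidal case is in \cite{GV01, Ja07, Mi09}; for the general case see \cite[Section 7]{LM25} and \cite[Section 4]{Ch25}.
\item Lemma \ref{lem unlinked} extends \cite[Lemma 9.2]{Ch25}. The device of shortening a segment by a maximal derivative at its beginning, used in Step 3 of the proof of Proposition \ref{prop key}, comes from \cite[Section 9]{Ch25}.
\item Proposition \ref{prop comparison}(2) and Lemma \ref{lem monotone} are versions of \cite[Theorem 9.3]{Ch25}. The integer $\phi$ is closely related to the intermediate segment property of \cite{ChII}.
\item The idea of restoring the segments of $\hd(\pi)$ one end point at a time, used in Section \ref{s isomorphic}, is taken from \cite[Lemma 8.14 and Theorem 10.2]{Ch25}.
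\item In Section \ref{s double} we follow \cite[Theorem 10.1]{Ch25} in absorbing the segments of $\fr(\fn,\pi)$ one by one. Lemma \ref{lem commute} should be compared with \cite[Corollary 6.3]{Ch25} and \cite{ChIII}, and the computation in Lemma \ref{lem singletons} is that of \cite[Proposition 3.6]{Ch25}.
\end{itemize}

\subsection{Organization of this article}

Section \ref{s prelim} lists the classical facts that we use. Section \ref{s coordinates} proves (\ref{eq intro}). Section \ref{s removal} compares it with the removal process and proves Theorem \ref{thm main}(1). Section \ref{s isomorphic} proves Theorem \ref{thm main}(2), and Section \ref{s double} proves Theorem \ref{thm double}.

\section{Preliminaries}\label{s prelim}

\subsection{Notations}

Representations are smooth, complex and of finite length, with composition factors in $\Irr$. Isomorphic irreducible representations are identified. We allow $[a,a-1]=\emptyset$ in formulas: it is dropped from multisegments, $\St(\emptyset)$ is the trivial representation of $G_0$, and $D_\emptyset$ and $\fr(\emptyset,\cdot)$ are identity maps. Cuspidal supports, denoted by $\csupp$, are multisets of integers, and $\csupp(\fh)$ is the sum of the segments of $\fh$. We write $\fh\langle c\rangle$ for the part of $\fh$ consisting of the segments that end at $c$, and $\fh^{<c}$, $\fh^{\leq c}$, $\fh^{\geq c}$, $\fh^{>c}$ for the parts whose ends satisfy the indicated inequality. The symbol $\delta$ is the Kronecker delta.

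For a multiset $\beta$ of integers, let $r_\beta(X)$ be the direct summand of the Jacquet module $X_{N_i}$ whose composition factors $\tau\boxtimes\theta$ have $\csupp(\theta)=\beta$. The functor $r_\beta$ is exact. We call $\beta$ a {\it tail} of $X$ if $r_\beta(X)\neq0$.

\subsection{Classical facts}

\begin{itemize}
\item[(F1)] Parabolic induction is exact. So if an irreducible representation embeds in $X\times Y$, it still does after $X$, or $Y$, is replaced by a suitable composition factor.
\item[(F2)] (Geometric lemma \cite[2.12]{BZ77}.) The module $r_\beta(X\times Y)$ has a filtration with one layer for each decomposition $\beta=\beta_1+\beta_2$. That layer is parabolically induced from $r_{\beta_1}(X)\boxtimes r_{\beta_2}(Y)$, with the two middle factors exchanged. In particular, the tails of $X\times Y$ are the sums of a tail of $X$ and a tail of $Y$.
\item[(F3)] (\cite[Proposition 9.5]{Ze80}.) The tails of $\St[a,b]$ are the $[a,e]$ with $a-1\leq e\leq b$, and $r_{[a,e]}(\St[a,b])=\St[e+1,b]\boxtimes\St[a,e]$. Hence $\St[a,b]\into\St[e+1,b]\times\St[a,e]$.
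\item[(F4)] (\cite[Theorem 9.7]{Ze80}.) If the segments of $\fq$ are pairwise unlinked, then the product $\St(\fq)$ of the $\St(\Delta)$, $\Delta\in\fq$, is irreducible and independent of the order of the factors.
\item[(F5)] (Langlands classification, see \cite{Ro82}.) Every $\theta\in\Irr$ embeds in a product $\St(\Delta_1)\times\cdots\times\St(\Delta_k)$ in which the ends of the segments are non-decreasing. So $\theta\into Y\times\St[j,c]$ for some $Y$ and $j$, where $c$ is the largest element of $\csupp(\theta)$.
\item[(F6)] For irreducible $\kappa,\omega,\sigma$, the representation $\omega\boxtimes\sigma$ is a submodule of $\kappa_{N_i}$ if and only if it is a quotient, that is, if and only if $\kappa\into\omega\times\sigma$.
\end{itemize}
For (F6), let $\iota$ be the inverse transpose. The exact contravariant functor $X\mapsto(X\circ\iota)^\vee$ fixes irreducible representations \cite[Theorem 7.3]{BZ76}. It commutes with Jacquet functors, since both $\iota$ and the contragredient exchange $N_i$ with its opposite \cite[Corollary 4.2.5]{Ca95}. So it fixes $\kappa_{N_i}$.

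\section{Coordinates at a right point}\label{s coordinates}

The main result of this section is Proposition \ref{prop key}, the precise form of (\ref{eq intro}).

\subsection{Windows}

A {\it window} is a set of integers $W=[x,c]$ or $W=(-\infty,c]$. Let $\Mult_W$ be the set of multisegments made of segments $[j,c]\subset W$. Such segments are pairwise unlinked, and an element of $\Mult_W$ is determined by its cuspidal support. A representation is {\it $W$-reduced} if none of its tails with entries in $W$ contains $c$. By (F2), a product of $W$-reduced representations is $W$-reduced.

\begin{proposition}\label{prop coordinates}
Let $W$ be a window.
\begin{enumerate}
\item If $\omega\in\Irr$ is $W$-reduced and $\fq\in\Mult_W$, then $\omega\times\St(\fq)$ has a unique irreducible submodule. Every $\kappa\in\Irr$ arises in this way from exactly one pair $(\omega,\fq)$. We denote this pair by $(E_W(\kappa),\fq_W(\kappa))$ and call it the {\it $W$-coordinates} of $\kappa$.
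\item Suppose $\kappa\in\Irr$ embeds in $X\times\St(\fq)$, where $X$ is $W$-reduced and $\fq\in\Mult_W$. Then $\fq_W(\kappa)=\fq$ and $E_W(\kappa)\into X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\kappa$, choose an embedding $\kappa\into\omega\times\St(\fq)$ with $\omega$ irreducible and with $\fq\in\Mult_W$ having as many segments as possible. Suppose $\omega$ has a tail $\beta$ in $W$ that contains $c$, and let $\omega'\boxtimes\theta$ be an irreducible quotient of $r_\beta(\omega)$. By Frobenius reciprocity and (F5), $\omega\into\omega'\times Y\times\St[j,c]$ with $j\in W$. Then $\kappa\into\omega'\times Y\times\St(\fq+[j,c])$, and (F1) contradicts the choice of $\fq$. So $\omega$ is $W$-reduced.

Now let $\kappa\into X\times\St(\fq)$ be as in (2), and put $\beta=\csupp(\fq)$. A tail of $X\times\St(\fq)$ in $W$ is the sum of a tail of $X$, which does not contain $c$, and of one tail of each $\St[j,c]$, which is all of $[j,c]$ if it contains $c$. So it contains $c$ at most $|\fq|$ times, and if equality holds it contains $\beta$. The same count gives $r_\beta(X\times\St(\fq))=X\boxtimes\St(\fq)$. By Frobenius reciprocity,
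\begin{equation}\label{eq rbeta}
0\neq r_\beta(\kappa)\into X\boxtimes\St(\fq).
\end{equation}
Thus $\beta$ is the smallest among the tails of $\kappa$ in $W$ that contain $c$ the largest number of times. Hence $\kappa$ determines $\fq$.

If $X=\omega$ is irreducible, then (\ref{eq rbeta}) is an isomorphism. So $\kappa$ determines $\omega$, and by exactness of $r_\beta$ there is no second irreducible submodule of $\omega\times\St(\fq)$. This proves (1). For general $X$, (\ref{eq rbeta}) now reads $E_W(\kappa)\boxtimes\St(\fq)\into X\boxtimes\St(\fq)$, which proves (2).
\end{proof}

For $W=(-\infty,c]$ we write $E_c$, $\fq_c$ and speak of {\it $c$-coordinates}. Let $\eps_\Delta(\kappa)$ be the largest $m$ with $D_\Delta^m(\kappa)\neq0$.

\begin{corollary}\label{cor same end}
Let $\Delta=[j,c]$ be contained in a window $W$ with largest element $c$. For $\tau\in\Irr$, the representation $\tau\times\St(\Delta)$ has a unique irreducible submodule $I_\Delta(\tau)$, and its $W$-coordinates are $(E_W(\tau),\fq_W(\tau)+\Delta)$. The map $I_\Delta$ is injective, and $D_\Delta$ is its inverse on its image and is zero elsewhere. The multiplicity of $\Delta$ in $\fq_W(\kappa)$ is $\eps_\Delta(\kappa)$.
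\end{corollary}

\begin{proof}
We have $\tau\times\St(\Delta)\into E_W(\tau)\times\St(\fq_W(\tau)+\Delta)$. Apply Proposition \ref{prop coordinates}(1) and (F6).
\end{proof}

\subsection{Unlinked segments}

\begin{lemma}\label{lem unlinked}
Let $W=[x,c]$ and $\Delta=[a,b]$ be segments such that either $W\subset\Delta$ or $W\cup\Delta$ is not a segment. In $W$-coordinates, $I_\Delta$ is given by
\[ (\omega,\fq)\longmapsto\begin{cases}(I_\Delta(\omega),\ \fq)&\text{if }a\neq x,\\ (I_{[c+1,b]}(\omega),\ \fq+W)&\text{if }a=x.\end{cases} \]
\end{lemma}

\begin{proof}
Let $\tau$ have coordinates $(\omega,\fq)$. The segment $\Delta$ is unlinked to every segment of $\fq$, so $I_\Delta(\tau)\into\omega\times\St(\Delta)\times\St(\fq)$ by (F4). If $a\neq x$, then $a\notin W$, and $\St(\Delta)$ is $W$-reduced by (F3). If $a=x$, then $\St(\Delta)\into\St[c+1,b]\times\St(W)$, and $\St[c+1,b]$ is $W$-reduced. In both cases apply Proposition \ref{prop coordinates}(2).
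\end{proof}

\begin{corollary}\label{cor unlinked}
Let $\kappa\in\Irr$.
\begin{enumerate}
\item Derivatives by unlinked segments commute, and $D_{\fn}(\kappa)$ does not depend on the ascending order of $\fn$.
\item For $W$ and $\Delta$ as in Lemma \ref{lem unlinked} with $D_\Delta(\kappa)\neq0$, we have $\eps_W(D_\Delta(\kappa))=\eps_W(\kappa)-\delta_{xa}$.
\item $\eps_{[a,b]}(\kappa)\geq\eps_{[a,c]}(\kappa)$ for $a\leq b\leq c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any two unlinked segments can be named $W$ and $\Delta$ as in Lemma \ref{lem unlinked}. The map in that lemma commutes with $I_W\colon(\omega,\fq)\mapsto(\omega,\fq+W)$, and so the inverses commute. Given two ascending orders of $\fn$, the first segment of one is unlinked to all the segments that precede it in the other, and can be moved past them. Induction gives (1). Part (2) is read off from the lemma. By (2), each application of $D_{[a,c]}$ lowers $\eps_{[a,b]}$ by one, which gives (3).
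\end{proof}

For a multisegment $\fh$, let $\eps_{[j,c]}(\fh)$ be the number of segments $[j,e]\in\fh$ with $e\geq c$.

\begin{corollary}\label{cor hd}
The multisegment $\hd(\pi)$ exists, and $\eps_\Delta(\hd(\pi))=\eps_\Delta(\pi)$ for all $\Delta$.
\end{corollary}

\begin{proof}
Let $\fh$ contain each $[a,b]$ with multiplicity $\eps_{[a,b]}(\pi)-\eps_{[a,b+1]}(\pi)\geq0$. Then $\eps_\Delta(\fh)=\eps_\Delta(\pi)$ for all $\Delta$. Let $\fp=\{[a,b_1],\ldots,[a,b_k]\}$ with $b_1\geq\cdots\geq b_k$, and apply the derivatives in this order. By Corollary \ref{cor unlinked}(2), each of the first $i-1$ lowers $\eps_{[a,b_i]}$ by one. So $D_{\fp}(\pi)\neq0$ if and only if $\eps_{[a,b_i]}(\fh)\geq i$ for all $i$. This says that $\fp$ is at most the part of $\fh$ starting at $a$. Hence $\fh=\hd(\pi)$.
\end{proof}

\subsection{The formula for a derivative}

Let $\Delta=[a,b]$, and let $Z$ be an irreducible representation or a multisegment. For $c>b$ define
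\[ \phi_c(\Delta,Z)=\min\Big(\big\{j\in[a,b]:\eps_{[j,b]}(Z)>\eps_{[j,c]}(Z)\big\}\cup\{b+1\}\Big). \]
For $c\leq b$ put $\phi_c(\Delta,Z)=b+1$.

\begin{proposition}\label{prop key}
Let $\kappa\in\Irr$ and $\Delta=[a,b]$, and suppose $\tau=D_\Delta(\kappa)\neq0$. Let $c\geq b$ and $\phi=\phi_c(\Delta,\kappa)$. Then
\begin{equation}\label{eq key}
E_c(\tau)=D_{[\phi,b]}(E_c(\kappa)),\qquad\fq_c(\tau)+[a,c]=\fq_c(\kappa)+[\phi,c].
\end{equation}
\end{proposition}

\begin{proof}
For $c=b$ this is Corollary \ref{cor same end}, so let $c>b$.

\smallskip\noindent
{\bf Step 1: (\ref{eq key}) holds for some $\phi\in[a,b+1]$.}
Put $\fq=\fq_c(\tau)$. Then $\kappa\into E_c(\tau)\times\St(\fq)\times\St(\Delta)$. By (F1), $\kappa\into E_c(\tau)\times\theta$ for some composition factor $\theta$ of $\St(\fq)\times\St(\Delta)$. Let $(\theta_0,\fq')$ be the $c$-coordinates of $\theta$. All elements of $\csupp(\theta_0)$ are $\leq c$, and $\theta_0$ is reduced, so $c\notin\csupp(\theta_0)$. Hence $\csupp(\fq')$ is a tail of $\St(\fq)\times\St(\Delta)$ that contains every copy of $c$. By (F2) and (F3),
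\[ \csupp(\fq')=\csupp(\fq)+[a,\phi-1]\quad\text{and}\quad\theta_0=\St[\phi,b] \]
for some $\phi\in[a,b+1]$. The first equality gives $\fq'+[\phi,c]=\fq+[a,c]$, because both sides consist of segments ending at $c$ and have the same cuspidal support. The second gives
\[ \kappa\into\big(E_c(\tau)\times\St[\phi,b]\big)\times\St(\fq'). \]
The bracket is $(-\infty,c]$-reduced since $b<c$. By Proposition \ref{prop coordinates}(2), $\fq_c(\kappa)=\fq'$ and $E_c(\kappa)=I_{[\phi,b]}(E_c(\tau))$. This is (\ref{eq key}).

It remains to identify this $\phi$. For $j\leq b$ put $d_j=\eps_{[j,b]}-\eps_{[j,c]}$, which is non-negative on $\Irr$. Corollary \ref{cor same end} and (\ref{eq key}) give $d_j(\tau)=d_j(\kappa)-\delta_{j\phi}$. So either $\phi=b+1$ or $d_\phi(\kappa)>0$. We must show that $\phi\leq j$ whenever $j\in[a,b]$ and $d_j(\kappa)>0$.

\smallskip\noindent
{\bf Step 2: the case $j=a$.}
Let $m=\eps_{[a,c]}(\kappa)$. By Corollary \ref{cor unlinked}(2), $\eps_\Delta(D_{[a,c]}^m(\kappa))=d_a(\kappa)>0$. Hence
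\[ D_{[a,c]}^m(\tau)=D_\Delta\circ D_{[a,c]}^m(\kappa)\neq0. \]
So $\eps_{[a,c]}(\tau)\geq\eps_{[a,c]}(\kappa)$, and (\ref{eq key}) forces $\phi=a$.

\smallskip\noindent
{\bf Step 3: the case $j>a$.}
Let $V=[a,j-1]$, $\bar\kappa=E_V(\kappa)$ and $\bar\tau=E_V(\tau)$. Lemma \ref{lem unlinked} gives $\bar\tau=D_{[j,b]}(\bar\kappa)$.

One passes from $\kappa$ to $\bar\kappa$ by derivatives $D_{[i,j-1]}$ with $i\in V$. Let $e\geq j$. By Step 1, each of these derivatives changes $\fq_e$ at most by moving the start of one segment within $[a,j]$. At the end no segment of $\fq_e$ starts in $V$, because $\eps_{[i,e]}(\bar\kappa)\leq\eps_{[i,j-1]}(\bar\kappa)=0$ for $i\in V$. Thus $\fq_e(\bar\kappa)$ is obtained from $\fq_e(\kappa)$ by moving all starts in $V$ to $j$. The same holds for $\bar\tau$ and $\tau$.

Taking $e=b$ and $e=c$, we get $d_j(\bar\kappa)=d_a(\kappa)+\cdots+d_j(\kappa)>0$. Step 2, applied to $\bar\kappa$ and $[j,b]$, gives $\fq_c(\bar\tau)=\fq_c(\bar\kappa)$. So $\fq_c(\tau)$ and $\fq_c(\kappa)$ have the same segments starting after $j$. By (\ref{eq key}), $\phi\leq j$.
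\end{proof}

\begin{example}
Let $\kappa=\St[1,2]\times\St[0,3]$, so that $\hd(\kappa)=\{[0,3],[1,2]\}$, and let $\Delta=[0,1]$. The $3$-coordinates of $\kappa$ are $(\St[1,2],\{[0,3]\})$, and $\phi_3(\Delta,\kappa)=1$. So $D_\Delta(\kappa)$ has $3$-coordinates $(\St[2,2],\{[1,3]\})$. On the other side, $\fr(\Delta,\kappa)=\{[1,3],[2,2]\}$.
\end{example}

\section{Comparison with the removal process}\label{s removal}

In this section we show that the removal process obeys the same rule as the derivatives, and we deduce Theorem \ref{thm main}(1).

\subsection{Cutting a removal sequence}

\begin{lemma}\label{lem cut}
Let $\Delta=[a,b]$ be admissible to $\fh$. Let $c\in\mathbb Z$, $\phi=\phi_c(\Delta,\fh)$ and $\Delta'=[\phi,b]$.
\begin{enumerate}
\item For $j\leq c$ we have $\eps_{[j,c]}(\fr(\Delta,\fh))=\eps_{[j,c]}(\fh)-\delta_{ja}+\delta_{j\phi}$.
\item Let $\fg$ be a multisegment with $\fg^{<c}=\fh^{<c}$. Then $\Delta'$ can be removed from $\fg$, and
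\[ \fr(\Delta',\fg)=\fr(\Delta,\fh)^{<c}+\fg^{\geq c}. \]
If $\Delta'\neq\emptyset$, then $\phi_c(\Delta',\fg)=\phi$.
\item $\fr(\Delta,\fh)^{<c}$ depends only on $\Delta$ and $\fh^{<c}$. It equals $\fh^{<c}$ if $b\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\phi$ is the smallest start of a segment $[j,e]\in\fh$ with $a\leq j\leq b\leq e<c$, and $\phi=b+1$ if there is no such segment. In the notation of Definition \ref{def removal}, the terms of the removal sequence with $b_i\geq c$ are the first $s$, for some $0\leq s\leq r$. We claim that $\phi=a_{s+1}$.

Clearly $\phi\leq a_{s+1}$. Suppose that a segment $[j,e]$ as above has $j<a_{s+1}$. Then $a_i\leq j<a_{i+1}$ for some $i\leq s$, and $e<c\leq b_i$. If $j=a_i$, then $[j,e]$ would have been preferred to $[a_i,b_i]$. If $j>a_i$, then $[j,e]$ was available for the $(i+1)$-th term, so that $a_{i+1}\leq j$. Both are contradictions, and the claim follows.

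Among the segments with end $\geq c$, the removal replaces the starts $a_1,\ldots,a_s$ with $a_2,\ldots,a_{s+1}$. This gives (1). The remaining terms $[a_i,b_i]$, $i>s$, lie in $\fh^{<c}=\fg^{<c}$. They are chosen by the same rules as the removal sequence of $\Delta'=[a_{s+1},b]$ in $\fg$, and so they form that sequence. Together with the description of $\phi$, this gives (2). For (3), take $\fg=\fh^{<c}$ and note that $\phi$ depends only on $\Delta$ and $\fh^{<c}$.
\end{proof}

\subsection{Ascending sequences}

Let $\pi\in\Irr$, and let $\Delta_1,\ldots,\Delta_k$ be an ascending order of a multisegment $\fn$. Put $\pi_0=\pi$ and $\fh_0=\hd(\pi)$. Put $\pi_i=D_{\Delta_i}(\pi_{i-1})$ and, as long as it is defined, $\fh_i=\fr(\Delta_i,\fh_{i-1})$.

\begin{proposition}\label{prop comparison}
With this notation:
\begin{enumerate}
\item $\pi_k\neq0$ if and only if $\fh_k$ is defined.
\item In that case $\eps_\Gamma(\pi_k)=\eps_\Gamma(\fh_k)$ for every segment $\Gamma$ such that $\Gamma\not<\Delta_i$ for all $i$. In particular, this holds if no $\Delta_i$ ends after $\Gamma$ does.
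\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$; the case $k=0$ is Corollary \ref{cor hd}. We may assume that $\pi_{k-1}\neq0$ and that $\fh_{k-1}$ is defined. Call a segment {\it free} if it is not $<\Delta_l$ for any $l<k$. By induction, $\pi_{k-1}$ and $\fh_{k-1}$ have the same $\eps$ on free segments. The segment $\Delta_k=[a,b]$ is free, which gives (1).

Let $\Gamma=[j,c]$ be as in (2). If $c<b$, then $\Gamma\not<\Delta_k$ means that $\Gamma\subset\Delta_k$ or that $\Gamma\cup\Delta_k$ is not a segment. By Corollary \ref{cor unlinked}(2) and Lemma \ref{lem cut}(1), the $k$-th step lowers $\eps_\Gamma$ by $\delta_{ja}$ on both sides.

If $c\geq b$, then by Proposition \ref{prop key} and Lemma \ref{lem cut}(1) the $k$-th step changes $\eps_\Gamma$ by $-\delta_{ja}+\delta_{j\phi}$ on both sides, with $\phi=\phi_c(\Delta_k,\pi_{k-1})$ on one side and $\phi=\phi_c(\Delta_k,\fh_{k-1})$ on the other. We may assume $a\leq j\leq b+1$. Whether $\phi=j$ is decided by the numbers $\eps_{[i,e]}$ with $a\leq i\leq\min(j,b)$ and $e\in\{b,c\}$. So it suffices to see that these $[i,e]$ are free. Suppose $[i,e]<\Delta_l=[x,y]$, that is, $i<x\leq e+1\leq y$. If $x\leq b+1$, then $\Delta_k<\Delta_l$. Otherwise $e=c$ and $j<x$, so $\Gamma<\Delta_l$. Both are excluded.
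\end{proof}

Part (1) is Theorem \ref{thm main}(1). It shows that admissibility to $\hd(\pi)$ does not depend on the ascending order. The next corollary shows the same for $\fr(\fn,\pi)=\fh_k$.

\begin{corollary}\label{cor order}
If $D_{\fn}(\pi)\neq0$, then $\fh_k\langle c\rangle=\hd(D_{\fn^{\leq c}}(\pi))\langle c\rangle$ for every $c$.
\end{corollary}

\begin{proof}
Moving the segments of $\fn^{\leq c}$ to the front, without changing their order, gives another ascending order of $\fn$. So $D_{\fn^{\leq c}}(\pi)\neq0$, and the subsequence $\fn^{\leq c}$ is admissible to $\fh_0$. Let $\fg$ be the result of removing this subsequence. By Lemma \ref{lem cut}(3), with $c+1$ in place of $c$, we have $\fg^{\leq c}=\fh_k^{\leq c}$. By Proposition \ref{prop comparison}(2), $\fg$ and $D_{\fn^{\leq c}}(\pi)$ have the same $\eps_{[j,c]}-\eps_{[j,c+1]}$ for all $j\leq c$.
\end{proof}

From now on, multisegments are listed by non-decreasing ends, which is an ascending order.

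\section{Isomorphic derivatives}\label{s isomorphic}

We now prove Theorem \ref{thm main}(2). Fix $\pi\in\Irr$ and put $\fh=\hd(\pi)$.

\begin{lemma}\label{lem restore}
Suppose that $D_{\fn}(\pi)\neq0$ and that all segments of $\fn$ have end $\leq c$. Then there is a multisegment $\fn'$ such that $D_{\fn'}(\pi)$ is non-zero with $c$-coordinates $\big(E_c(D_{\fn}(\pi)),\fq_c(\pi)\big)$, and
\[ \fr(\fn',\pi)=\fr(\fn,\pi)^{<c}+\fh^{\geq c}. \]
\end{lemma}

\begin{proof}
Use the notation of Proposition \ref{prop comparison}. By part (2) of that proposition, $\phi_c(\Delta_i,\pi_{i-1})=\phi_c(\Delta_i,\fh_{i-1})$. Let $\Delta_i'$ be the part of $\Delta_i$ from this integer on, and let $\fn'=\Delta_1'+\cdots+\Delta_k'$. The non-empty $\Delta'_i$ are again listed by non-decreasing ends. Proposition \ref{prop key} gives
\[ E_c(D_{\fn}(\pi))=D_{\fn'}(E_c(\pi)). \]
By Lemma \ref{lem cut}(2) and induction on $i$, the segments $\Delta_1',\ldots,\Delta_i'$ can be removed from $\fh$, with result $\fh_i^{<c}+\fh^{\geq c}$, and at each step $\phi_c$ is the start of the segment being removed. This gives the formula for $\fr(\fn',\pi)$. Propositions \ref{prop comparison} and \ref{prop key}, now applied to $\fn'$, show that $D_{\fn'}(\pi)$ is non-zero with $c$-coordinates $\big(D_{\fn'}(E_c(\pi)),\fq_c(\pi)\big)$.
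\end{proof}

\begin{theorem}\label{thm isomorphic}
For $p=1,2$, suppose $\tau_p=D_{\fn_p}(\pi)\neq0$, and let $\fr_p=\fr(\fn_p,\pi)$. Then $\tau_1\cong\tau_2$ if and only if $\fr_1=\fr_2$.
\end{theorem}

\begin{proof}
We prove this, by induction on $c$, for all pairs that satisfy
\begin{equation}\label{eq hypothesis}
\fr_1^{>c}=\fr_2^{>c}=\fh^{>c}.
\end{equation}
For large $c$ the condition is vacuous. Since $\csupp(\fr_p)+\csupp(\fn_p)=\csupp(\fh)$, it implies that all segments of $\fn_p$ have end $\leq c$. In particular, if $c$ is smaller than every element of $\csupp(\fh)$, then $\fn_1=\fn_2=\emptyset$ and there is nothing to prove.

For the inductive step we compare $c$-coordinates. By Proposition \ref{prop comparison}(2) and (\ref{eq hypothesis}), the multiplicity of $[j,c]$ in $\fq_c(\tau_p)$ is its multiplicity in $\fr_p$ plus $\eps_{[j,c+1]}(\fh)$. Hence
\[ \fq_c(\tau_1)=\fq_c(\tau_2)\quad\Longleftrightarrow\quad\fr_1\langle c\rangle=\fr_2\langle c\rangle. \]
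Let $\fn_1',\fn_2'$ be given by Lemma \ref{lem restore}. This pair satisfies (\ref{eq hypothesis}) for $c-1$. By that lemma and the induction hypothesis,
\[ E_c(\tau_1)\cong E_c(\tau_2)\quad\Longleftrightarrow\quad D_{\fn_1'}(\pi)\cong D_{\fn_2'}(\pi)\quad\Longleftrightarrow\quad\fr_1^{<c}=\fr_2^{<c}. \]
An irreducible representation is determined by its $c$-coordinates, so the two displays complete the induction.
\end{proof}

\section{Highest derivatives and double derivatives}\label{s double}

We deduce Theorem \ref{thm double} by showing that the segments of $\fr(\fn,\pi)$ can be absorbed into $\fn$, and by computing one derivative $D_{\fn_0}(\pi)$ with $\fr(\fn_0,\pi)=\emptyset$.

\subsection{A commutation}

\begin{lemma}\label{lem monotone}
Let $\kappa\in\Irr$ and $a<j$. If $\kappa'=D_{[j,c]}(\kappa)\neq0$, then $\eps_{[a,b]}(\kappa')\geq\eps_{[a,b]}(\kappa)$ for all $b\geq a$.
\end{lemma}

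\begin{proof}
Let $m=\eps_{[a,b]}(\kappa)$, $\sigma=\St(m\cdot[a,b])$ and $\beta=\csupp(\sigma)$. By (F6), some irreducible $\omega\boxtimes\sigma$ embeds in $r_\beta(\kappa)\subset r_\beta(\kappa'\times\St[j,c])$. So it embeds in one layer of (F2), induced from $r_{\beta_1}(\kappa')\boxtimes r_{[j,e]}(\St[j,c])$. By Frobenius reciprocity, $[j,e]$ is a tail of $\sigma$. Every non-empty tail of $\sigma$ contains $a$, so $[j,e]$ is empty and $\beta_1=\beta$.

Frobenius reciprocity now gives a non-zero map from $\omega_N\boxtimes\sigma$, where $\omega_N$ is a Jacquet module of $\omega$, to $r_\beta(\kappa')\boxtimes\St[j,c]$ with its last two factors exchanged. Hence $r_\beta(\kappa')$ contains $\sigma$ as a module over its second factor, and so it has an irreducible submodule $\omega'\boxtimes\sigma$. By (F6), $\kappa'\into\omega'\times\sigma$. By Proposition \ref{prop coordinates}, $\fq_b(\kappa')=\fq_b(\omega')+m\cdot[a,b]$.
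\end{proof}

\begin{lemma}\label{lem commute}
Let $\kappa\in\Irr$, $\Delta=[a,b]$ and $\Gamma=[j,c]$ with $c>b$. Suppose $\eps_{[a,b]}(\kappa)>\eps_{[a,c]}(\kappa)$ and $D_\Gamma(\kappa)\neq0$. Then $D_\Gamma(\kappa)$ satisfies the same inequality, and
\[ D_\Delta\circ D_\Gamma(\kappa)\cong D_\Gamma\circ D_\Delta(\kappa)\neq0. \]
\end{lemma}

\begin{proof}
The derivative $D_\Gamma$ lowers $\eps_{[a,c]}$ by $\delta_{ja}$. It lowers $\eps_{[a,b]}$ by at most $\delta_{ja}$, by Corollary \ref{cor unlinked}(2) if $j\leq a$ and by Lemma \ref{lem monotone} if $j>a$. So the inequality persists, and $\phi_c(\Delta,\cdot)=a$ for both $\kappa$ and $D_\Gamma(\kappa)$. By Proposition \ref{prop key}, both compositions have $c$-coordinates $\big(D_\Delta(E_c(\kappa)),\fq_c(\kappa)-\Gamma\big)$.
\end{proof}

\begin{proposition}\label{prop absorb}
Suppose $D_{\fn}(\pi)\neq0$ and $\Delta\in\fr(\fn,\pi)$. Then
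\[ D_\Delta\circ D_{\fn}(\pi)\cong D_{\fn+\Delta}(\pi)\neq0\quad\text{and}\quad\fr(\fn+\Delta,\pi)=\fr(\fn,\pi)-\Delta. \]
\end{proposition}

\begin{proof}
Write $\Delta=[a,b]$ and put $\kappa=D_{\fn^{\leq b}}(\pi)$. By Corollary \ref{cor order}, $\Delta\in\hd(\kappa)$, that is, $\eps_{[a,b]}(\kappa)>\eps_{[a,b+1]}(\kappa)$. By Corollary \ref{cor unlinked}(3), an inequality $\eps_{[a,b]}>\eps_{[a,c]}$ remains true when $c$ increases. So Lemma \ref{lem commute} applies to the segments of $\fn^{>b}$ one after another, and gives
\[ D_\Delta\circ D_{\fn^{>b}}(\kappa)\cong D_{\fn^{>b}}\circ D_\Delta(\kappa)=D_{\fn+\Delta}(\pi)\neq0. \]
The removal of $\fn^{>b}$ involves only segments with end $>b$. Hence $\Delta\in\fr(\fn^{\leq b},\pi)$. Removing $\Delta$ at that stage simply deletes it and does not affect the later removals. This gives the second formula.
\end{proof}

\subsection{The highest derivative}

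We recall the following from \cite[Proposition 3.4 and Theorems 4.2, 6.1, 8.1]{Ze80}. Let $\langle[a,b]\rangle$ be the irreducible submodule of $\nu^a\rho\times\cdots\times\nu^b\rho$. Its tails are the $[e,b]$ with $a\leq e\leq b+1$, and $\langle[a,b]\rangle\into\langle[a,b-1]\rangle\times\nu^b\rho$. If $\Delta$ and $\Delta'$ are unlinked, then $\langle\Delta\rangle\times\langle\Delta'\rangle\cong\langle\Delta'\rangle\times\langle\Delta\rangle$. For a multisegment $\fm$, the product $\zeta(\fm)$ of the $\langle\Delta\rangle$, $\Delta\in\fm$, taken by non-increasing ends, has a unique irreducible submodule $\langle\fm\rangle$. Every element of $\Irr$ has this form, and $\langle\fm\rangle^-=\langle\fm^-\rangle$, where $\fm^-$ is obtained by deleting the last point of every segment.

\begin{lemma}\label{lem singletons}
For $\pi\in\Irr$ there is a multisegment $\fn_0$ with $D_{\fn_0}(\pi)\cong\pi^-$ and $\fr(\fn_0,\pi)=\emptyset$.
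\end{lemma}

\begin{proof}
Put $\pi_c=\pi$ for $c\ll0$, and recursively
\[ k_c=\eps_{[c,c]}(\pi_{c-1}),\qquad\pi_c=D_{[c,c]}^{k_c}(\pi_{c-1})=E_{[c,c]}(\pi_{c-1}). \]
Let $\fn_0=\sum_ck_c\cdot[c,c]$. By Proposition \ref{prop comparison}(2), $\fr(\fn_0^{<c},\pi)$ has exactly $k_c$ segments starting at $c$. Each removal of $[c,c]$ deletes the first point of one of them. By induction, no segment of $\fr(\fn_0^{\leq c},\pi)$ starts at or before $c$. So $\fr(\fn_0,\pi)=\emptyset$.

Write $\pi=\langle\fm\rangle$, and let $\fm_c$ be obtained from $\fm$ by deleting the last point of every segment with end $\leq c$. We show by induction that $\pi_c=\langle\fm_c\rangle$; for large $c$ this says $D_{\fn_0}(\pi)=\pi^-$. No segment of $\fm_{c-1}$ ends at $c-1$, so $[c,c]$ is unlinked to all segments of $\fm_{c-1}^{\leq c}$. In $\zeta(\fm_{c-1})$ we can therefore split $\nu^c\rho$ off each factor $\langle[a,c]\rangle$, starting with the leftmost, and move it to the right. This gives
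\[ \pi_{c-1}\into\zeta(\fm_{c-1})\into\zeta(\fm_c)\times\nu^c\rho\times\cdots\times\nu^c\rho. \]
No segment of $\fm_c$ ends at $c$, so $\zeta(\fm_c)$ is $[c,c]$-reduced. By Proposition \ref{prop coordinates}(2), $\pi_c\into\zeta(\fm_c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm double}]
Let $\fr=\fr(\fn,\pi)$. Applying Proposition \ref{prop absorb} to the segments of $\fr$ in turn, we get
\[ D_{\fr}\circ D_{\fn}(\pi)\cong D_{\fn+\fr}(\pi)\neq0\quad\text{and}\quad\fr(\fn+\fr,\pi)=\emptyset. \]
By Theorem \ref{thm isomorphic} and Lemma \ref{lem singletons}, $D_{\fn+\fr}(\pi)\cong D_{\fn_0}(\pi)\cong\pi^-$. The last assertion of the theorem is the case $\fn=\emptyset$.
\end{proof}

\end{document}
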